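\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ad}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}

\title{Profinite rigidity of flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fundamental group of a closed flat manifold of dimension at most five is determined by its finite quotients, and this fails in every higher dimension. For flat orbifolds the corresponding bound is four.
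\end{abstract}

\maketitle

\section{Introduction}

Write $\cF(G)$ for the collection of finite groups, up to isomorphism, onto which a group $G$ maps. If $G$ is finitely generated and residually finite, its \emph{genus} consists of the isomorphism types of finitely generated residually finite groups $H$ with $\cF(H)=\cF(G)$. When the genus has only one member, $G$ is \emph{profinitely rigid}.

\begin{thm}\label{main}
Let $n\geq1$.
\begin{enumerate}
\item All $n$-dimensional Bieberbach groups are profinitely rigid if and only if $n\leq5$.
\item All $n$-dimensional crystallographic groups are profinitely rigid if and only if $n\leq4$.
\end{enumerate}
\end{thm}

Here a \emph{crystallographic group} of dimension $n$ is a uniform lattice $\Gamma$ in the isometry group of Euclidean $n$-space. Its translations form a normal subgroup $L\cong\Z^n$, and the finite group $P=\Gamma/L$ is its \emph{point group}. A \emph{Bieberbach group} is a torsion free crystallographic group. These are the fundamental groups of closed flat manifolds, and abstractly they are the finitely generated, torsion free, virtually abelian groups.

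Piwek, Popovi\'c and Wilkes \cite{PPW} took up the question of when crystallographic groups are distinguished by their finite quotients. They showed by computer that this is always so in dimension at most $4$. Corson, Hughes, M\"oller and Varghese \cite{CHMV} deduced that these groups are profinitely rigid, and proved the same for affine Coxeter groups; see also \cite{PS,CP}. The smallest non-rigid example we know of in the literature has dimension $11$ and is due to Finken, Neub\"user and Plesken \cite{FNP}, see \cite[Remark 1.3]{CHMV}. Nery \cite{Nery} showed that a Bieberbach group whose point group has prime order $p$ is rigid precisely when $p\leq19$. Further genera for cyclic point groups are computed in \cite{GZ,EMP}.

Thus the cases $n\leq4$ of Theorem~\ref{main} are known. Most of our work goes into the Bieberbach groups of dimension $5$. There are $1060$ of them \cite{CS}, but our argument uses neither this list nor a computer. The negative halves of the theorem come from the following examples.

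\begin{prop}\label{examples}\leavevmode
\begin{enumerate}
\item For every $n\geq6$ there are orientable closed flat $n$-manifolds whose fundamental groups $\Gamma$ and $\Gamma'$ are not isomorphic, although $\cF(\Gamma)=\cF(\Gamma')$ and $\Gamma\times\Z\cong\Gamma'\times\Z$.
\item For $n\geq3$, the genus of the permutational wreath product $\Z^n\rtimes S_n$ has $\varphi(n)/2$ members, where $\varphi$ is Euler's function. In particular, $\Z^5\rtimes S_5$ is not profinitely rigid.
\end{enumerate}
\end{prop}

Charlap \cite{Charlap} discovered that a circle factor cannot always be cancelled from a flat manifold. We can now say in which dimension this begins.

\begin{cor}\label{cancel}
Let $M$ and $M'$ be closed flat $n$-manifolds such that $M\times S^1$ and $M'\times S^1$ are homotopy equivalent. If $n\leq5$, then $M$ and $M'$ are affinely diffeomorphic. For every $n\geq6$ they need not be homotopy equivalent, even if the products are affinely diffeomorphic.
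\end{cor}

\begin{proof}
For a finitely generated group $G$ and a finite group $F$ we have
\[|\Hom(G\times\Z,F)|=\sum_{z\in F}|\Hom(G,C_F(z))|.\]
By induction on $|F|$, the group $G\times\Z$ determines all the numbers $|\Hom(G,F)|$, and so it determines $\cF(G)$. By Bieberbach's theorem, closed flat manifolds with isomorphic fundamental groups are affinely diffeomorphic. Now apply Theorem~\ref{main} and Proposition~\ref{examples}.
\end{proof}

\begin{remark}
A second question in \cite{PPW} is whether finite subgroups of $\GL_n(\Z)$ that are conjugate in $\GL_n(\widehat\Z)$ must be conjugate in $\GL_n(\Z)$. This is verified there for $n\leq4$, and a counterexample with $n=22$ is quoted. The proof of Proposition~\ref{examples}(2) gives a counterexample with $n=5$.
\end{remark}

\section{The ingredients in Theorem~\ref{main}}

We rely on the following three results.

\begin{thm}\label{known}
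Let $\Gamma$ be an $n$-dimensional crystallographic group with translation lattice $L$ and point group $P$.
\begin{enumerate}
\item \cite[Proposition 1.2]{CHMV} Every group in the genus of $\Gamma$ is an $n$-dimensional crystallographic group with the same abelianization as $\Gamma$.
\item \cite{PPW}, \cite[Remark 1.3]{CHMV} If $n\leq4$, then $\Gamma$ is profinitely rigid.
\item \cite{HS} If $\Gamma$ is torsion free and $n\geq2$, then the $\Q P$-module $L\otimes\Q$ is reducible.
\end{enumerate}
\end{thm}

As in \cite{CHMV}, part (1) turns profinite rigidity into a question about integral forms of one rational representation. We keep track of these forms with ideles. This is a standard device in the theory of genera, compare \cite{Jacobinski,GZ}.

Put $V=L\otimes\Q$, and regard $\Gamma\leq V\rtimes P$ as a group of affine maps $x\mapsto gx+b$. We call $g$ the \emph{linear part} and $b$ the \emph{translation part}. For a prime $p$, a subscript $p$ on a lattice or vector space denotes its $p$-adic completion, and we set $\Gamma_p=L_p\Gamma\leq V_p\rtimes P$. The translation parts define the extension class of $\Gamma$ in
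\[H^2(P,L)=H^1(P,V/L)=\bigoplus_pH^1(P,V_p/L_p)=H^2(P,\widehat L).\]
A change of origin alters the cocycle by a coboundary. Therefore the groups $\Gamma_p$, each given up to a change of origin in $V_p$, determine $\Gamma$ up to a change of origin in $V$.

Let $\omega$ be a primitive cube root of unity. \emph{For the rest of this section we assume that each irreducible constituent of $V$ has endomorphism ring $\Q$, $\Q(i)$ or $\Q(\omega)$.} For an isotypic component $Y$ of $V$, denote this field by $F_Y$, its ring of integers by $\cO_Y$, and the multiplicity by $m_Y$. The centralizer of $P$ in $\GL(V)$ is $B=\prod_Y\GL_{m_Y}(F_Y)$, which we view as an algebraic group over $\Q$.

Let $\Ad=\widehat\Z\otimes\Q$. For $u=(u_p)\in B(\Ad)$, the \emph{twist} $\Gamma^u$ is the crystallographic group whose local groups are $u_p\Gamma_pu_p^{-1}$. It has the same profinite completion as $\Gamma$. Let $K\leq B(\Ad)$ be the open subgroup of elements that preserve $\widehat L$ and fix the extension class. The fields $F_Y$ have class number one, so the determinants give a surjection $u\mapsto[u]$ from $B(\Ad)$ to
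\[\cC=\prod_Y\cC_Y,\qquad \cC_Y=(F_Y\otimes\Ad)^\times/F_Y^\times=\widehat\cO_Y^\times/\cO_Y^\times.\]
We call $Y$ \emph{unobstructed} if $\cC_Y\subseteq[K]$.

\begin{lemma}\label{twist}
Every group in the genus of $\Gamma$ is isomorphic to a twist $\Gamma^u$, and the isomorphism type of $\Gamma^u$ depends only on the image of $u$ in $\cC/[K]$. In particular, $\Gamma$ is profinitely rigid if all isotypic components are unobstructed.
\end{lemma}

\begin{proof}
A group $H$ in the genus is crystallographic by Theorem~\ref{known}, say with lattice $L'$. Since $\cF(H)=\cF(\Gamma)$, there is an isomorphism $\widehat\Gamma\to\widehat H$. It carries $\widehat L$ onto $\widehat{L'}$, as these subgroups consist of the elements with open centralizer. Use it to identify the point groups. The modules $V$ and $L'\otimes\Q$ then have the same character, so we may identify them as well. The map $\widehat L\to\widehat{L'}$ becomes an element $u\in B(\Ad)$ that matches the extension classes. Hence $H\cong\Gamma^u$.

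Suppose that $u$ and $u'$ have the same image in $\cC/[K]$. The isomorphism type of $\Gamma^{u'}$ depends only on the double coset $B(\Q)u'K$, so we may assume that $u'u^{-1}\in S(\Ad)$, where $S=\prod_Y\SL_{m_Y}(F_Y)$. By strong approximation, $S(\Ad)\subseteq S(\Q)\cdot uKu^{-1}$. Thus $u'\in B(\Q)uK$.
\end{proof}

\begin{lemma}\label{inK}
Let $u\in B(\Ad)$ have its determinants in the groups $\widehat\cO_Y^\times$. Each of the following conditions implies $u\in K$.
\begin{enumerate}
\item For some origin, $u-1$ maps all translation parts of $\Gamma$ into $\widehat L$.
\item The map $u-1$ is induced by a central element of $\widehat\Z P$ of augmentation zero.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $u\widehat L\subseteq\widehat L$, and the determinants force equality. In case (1) the cocycle is unchanged modulo $\widehat L$. For (2), recall that multiplication by $g\in P$ induces the identity on $H^2(C_P(g),\widehat L)$. The class sum of $g$ therefore acts on $H^2(P,\widehat L)$ as restriction to $C_P(g)$ followed by corestriction. This is multiplication by $[P:C_P(g)]$. So every central element acts through its augmentation.
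\end{proof}

By a \emph{character} of $V$ we shall mean a homomorphism $\chi\colon P\to\{\pm1\}$ whose isotypic component $V_\chi$ is non-zero. An element $\gamma\in\Gamma$ with $\chi(\gamma)=1$ acts on $V_\chi$ as a translation $v_\chi(\gamma)$. These vectors form a lattice $\Lambda_\chi$ in $V_\chi$. If $p\nmid|P|$, then $\Gamma_p$ splits over $L_p$ and $L_p$ is the sum of its isotypic parts. Hence
\begin{equation}\label{goodp}
\Lambda_\chi\subseteq L_p\qquad\text{for }p\nmid|P|.
\end{equation}

\begin{lemma}\label{character}
Suppose that $mv\in L$ for some $m\geq1$ and some primitive vector $v\in\Lambda_\chi$. Then $[K]$ contains the class in $\cC_{V_\chi}$ of every $x\in\widehat\Z^\times$ with $x\equiv1\pmod m$. If $m$ divides $4$ or $6$, then $V_\chi$ is unobstructed.
\end{lemma}

\begin{proof}
If $\chi\neq1$, place the origin of $V_\chi$ at the fixed point of an element outside the kernel of $\chi$. In either case, the $V_\chi$-components of all translation parts now lie in $\Lambda_\chi$. Extend $v$ to a basis of $\Lambda_\chi$. Let $u$ multiply $v$ by $x$ and fix the other basis vectors and the other isotypic components. Then $u\in K$ by Lemma~\ref{inK}(1). For the last claim, note that $\pm1$ are the only units modulo $4$ or $6$.
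\end{proof}

A \emph{plane} is an irreducible submodule $U\subseteq V$ of dimension $2$. The image of $P$ in $\GL(U)$ is of one of two kinds. Either it contains a rotation of order $4$ and lies in a dihedral group of order $8$, or it contains a rotation of order $3$ and lies in a dihedral group of order $12$. We call $U$ \emph{square} or \emph{hexagonal} accordingly. We say that $\rho\in P$ \emph{isolates} $U$ if it is the identity on a $P$-invariant complement of $U$, and acts on $U$ as a rotation of order $2$ in the square case and of order $3$ in the hexagonal case. An isolated plane is an isotypic component.

\begin{lemma}\label{plane}
Let $\dim V=5$, and suppose that $V$ is a sum of lines and isolated planes. If there are two square planes, assume that the remaining line is unobstructed. Then all the planes are unobstructed.
\end{lemma}

\begin{proof}
Let $\rho$ isolate $U$. Lift it to $\tilde\rho\in\Gamma$, and take the fixed point of $\tilde\rho$ in $U$ as the origin. Let $b$ be the $U$-component of the translation part of an element $\gamma\in\Gamma$. For one choice of sign, $\gamma\tilde\rho\gamma^{-1}\tilde\rho^{\mp1}$ belongs to $L$, and its $U$-component is $(1-\rho^{\pm1})b$. Since $(1-\rho)L\subseteq L\cap U$, we get $(1-\rho)^2b\in L\cap U$. Thus $mb\in L\cap U$, where $m=4$ if $U$ is square and $m=3$ if $U$ is hexagonal.

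The lattice $L\cap U$ is an $\cO_U$-module. By Lemma~\ref{inK}(1), every $x\in\widehat\cO_U^\times$ with $x\equiv1\pmod m$, acting on $U$ alone, lies in $K$. If $\cO_U$ is $\Z$ or $\Z[\omega]$, then $\cO_U^\times$ maps onto $(\cO_U/m)^\times$, and $U$ is unobstructed.

Let $\cO_U=\Z[i]$. The group $(\Z[i]/4)^\times$ is generated by $i$ and $1+2i$, so it remains to realize $1+2i$ modulo $4$, up to a global unit. Choose $g\in P$ of $2$-power order that acts on $U$ as $i$. Let $c$ be its class sum and $k$ the size of its class. The conjugates of $g$ can differ only on a second plane $U'$. If there is none, or if it is hexagonal, then $k\in\{1,3\}$. If it is square, then $k\in\{1,2\}$.

We apply Lemma~\ref{inK}(2) with $u_p=1$ for $p\neq2$. For odd $k$, take $u_2=1+c(1-\rho)$. This is $1+2ki$ on $U$ and the identity elsewhere. For $k=2$, take $u_2=c-1$. This is $2i-1$ on $U$, it is $-1$ on $U'$, and it is $1$ or $-3$ on the line. Here $F_{U'}=\Q$, so $U'$ and the line are already known to be unobstructed. In both cases $U$ is unobstructed.
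\end{proof}

Lemma~\ref{character} is not enough when $m=12$. The next proposition deals with this by using linear maps that normalize $P$ and need not centralize it.

\begin{prop}\label{hex}
Let $\Gamma$ be torsion free. Suppose that $P$ has a normal subgroup $T$ of order $3$ with $P/T$ a $2$-group, and that $V=W\oplus X$, where $X=V^T$ and $W$ is a plane.
\begin{enumerate}
\item For $p\neq3$ and a suitable origin, $\Gamma_p=(L_p\cap W_p)G_p$, where the subgroup $G_p$ acts linearly on $W_p$ and contains $T$.
\item Assume that $4\Lambda_\chi\subseteq L_2$ for every character $\chi$, and that all components other than the $V_\chi$ are unobstructed. Then $\Gamma$ is profinitely rigid.
\end{enumerate}
\end{prop}

\begin{proof}
(1) As $p\neq3$, the group $T$ lifts to $\Gamma_p$, uniquely up to conjugation by $L_p$. A lift acts trivially on $X_p$ and has a unique fixed point in $W_p$, which we take as the origin. Let $G_p$ be the normalizer of this lift. It fixes the origin of $W_p$, and $\Gamma_p=L_pG_p$. Finally, $L_p=(L_p\cap W_p)\oplus(L_p\cap X_p)$, and the second summand lies in $G_p$.

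(2) We first describe $\Gamma_3$. Write $\omega$ for a generator of $T$, and put $M=L_3\cap W_3$ and $M^*=(1-\omega)^{-1}M\subseteq W_3$. Then $M^*/M$ has order $3$. The preimage $\Pi$ of $T$ in $\Gamma_3$ acts on $X_3$ through a $\Z_3$-lattice $\Lambda$ of translations. Since $H^2(T,L)=H^2(T,L_3)$, the group $\Pi$ is torsion free, and so the kernel of $\Pi\to\Lambda$ is $M$.

Consequently $\Pi$ acts on $W_3/M$ through an abelian group $A$ of affine maps. Some element of $A$ has linear part $\omega$, and every such element has order $3$. The translation subgroup $A_0$ of $A$ commutes with it and so lies in $M^*/M$. Thus $A$ is an elementary abelian $3$-group.

Lift a Sylow $2$-subgroup of $P$ to a subgroup $Q\leq\Gamma_3$. By Maschke's theorem, $A=A_0\times\langle\tau\rangle$, where $\tau$ has linear part $\omega$ and $\langle\tau\rangle$ is normalized by $Q$. The points of $W_3$ that are fixed by $\tau$ modulo $M$ form a $Q$-invariant coset of $M^*$. Averaging over $Q$ gives a $Q$-fixed point in this coset. Take it as the origin of $W_3$, and take any $Q$-fixed point as the origin of $X_3$. Then
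\begin{equation}\label{gamma3}
\Gamma_3=\{\,x\mapsto\omega^{f(\lambda)}qx+w+\lambda\mid q\in Q,\ \lambda\in\Lambda,\ w\in f'(\lambda)\,\}
\end{equation}
for certain homomorphisms $f\colon\Lambda\to\Z/3$ and $f'\colon\Lambda\to M^*/M\cong\Z/3$. Here $f\neq0$, and either $f'=0$ or $f$ and $f'$ are linearly independent. Both maps are equivariant for an action of $Q$ on $\Z/3$ by signs. Since $|Q|$ is invertible in $\Z_3$, the lattice $\Lambda$ is the sum of its $Q$-isotypic parts. Each of $f$ and $f'$ vanishes on all parts except at most one, and that part belongs to a character.

By \eqref{gamma3} we have $3\Lambda_\chi\subseteq3\Lambda\subseteq L_3$. Together with the hypothesis and \eqref{goodp}, this gives $12\Lambda_\chi\subseteq L$. By Lemma~\ref{character}, every class in $\cC/[K]$ is therefore described by signs $\varepsilon_\chi$, in the following sense. It is represented by any $u$ such that $u_p=1$ for $p\neq3$, while $u_3$ has determinant $\varepsilon_\chi$ on $V_\chi$ and is the identity on the other components.

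Choose a basis of each $\chi$-part of $\Lambda$ in which $f$ and $f'$ are either zero or coordinate functions modulo $3$. Let $u_3$ act in this basis as $\mathrm{diag}(\varepsilon_\chi,1,\dots,1)$. Conjugation by $u_3$ then replaces $(f,f')$ in \eqref{gamma3} by one of the pairs $(\pm f,\pm f')$.

Let $D$ be the symmetry group of the hexagonal lattice $L\cap W$, acting trivially on $X$. It is dihedral of order $12$, it contains $P|_W$, and $[D,D]=T$. Choose a Klein four-subgroup $D'\leq D$ containing $Q|_W$. Then $D'$ commutes with $Q$. Conjugation by its element $-1$ replaces $(f,f')$ by $(f,-f')$, and conjugation by either of its reflections changes the sign of $f$. So there is $d\in D'$ with $d\Gamma_3d^{-1}=u_3\Gamma_3u_3^{-1}$.

For $p\neq3$, part (1) and the equality $[D,D]=T$ show that $d$ normalizes $\Gamma_p$, for a suitable origin. Thus $\Gamma^u$ and $d\Gamma d^{-1}$ have the same local groups up to changes of origin, and $\Gamma^u\cong\Gamma$. Lemma~\ref{twist} completes the proof.
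\end{proof}

\section{Proof of Proposition~\ref{examples}}

Comparing the mapping torus of a periodic automorphism with that of a power is an old idea, see \cite{Baumslag,CR,Hempel}. We apply it to a five-dimensional Hantzsche--Wendt manifold, one of the flat rational homology spheres that go back to \cite{Szczepanski}.

\begin{proof}[Proof of Proposition~\ref{examples}(1)]
Index the standard basis $e_j$ of $\mathbb R^5$ by $\Z/5$. For a subset $J\subseteq\Z/5$ of even size, let $D_J$ change the signs of the coordinates in $J$, and put $t_J=\frac12\sum_{j\in J}(e_j+e_{j+1})$. The maps
\[x\mapsto D_Jx+t_J+z,\qquad |J|\text{ even},\ z\in\Z^5,\]
form a crystallographic group $N$. Such a map translates each coordinate $j\notin J$, and
\begin{equation}\label{cyclic}
\text{the translation in coordinate $j\notin J$ is not an integer}\iff j-1\in J.
\end{equation}
Every non-empty $J$ admits such a $j$, so $N$ is torsion free. The point group acts on the five axes by distinct non-trivial characters. Hence $N$ has trivial centre and finite abelianization.

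By Bieberbach's theorem, an automorphism of $N$ is induced by an affine map. Its linear part preserves $\Z^5$ and permutes the axes, say by $\pi$. By \eqref{cyclic}, for $j\notin J$ we have $j-1\in J$ if and only if $\pi(j)-1\in\pi(J)$. Taking $J=\{j-1,l\}$ for the three values $l\neq j-1,j$ gives $\pi(j-1)=\pi(j)-1$. So $\pi$ is a translation of $\Z/5$, and we obtain a homomorphism $r\colon\Out(N)\to\Z/5$.

Let $d=n-6$. The linear map $e_j\mapsto(-1)^de_{j+1}$ induces an automorphism $\sigma$ of $N$ with $r(\sigma)=1$. The automorphism $\psi=(\sigma,-1)$ of $N\times\Z^d$ preserves orientation and satisfies $\psi^{10}=1$. Define
\[\Gamma=(N\times\Z^d)\rtimes_\psi\Z,\qquad\Gamma'=(N\times\Z^d)\rtimes_{\psi^3}\Z.\]
These are orientable $n$-dimensional Bieberbach groups with first Betti number $1$. An isomorphism between them would therefore preserve $N\times\Z^d$, and hence its centre $\Z^d$. It would make $\sigma^3$ conjugate to $\sigma^{\pm1}$ in $\Out(N)$. Applying $r$ shows that this is impossible.

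On the other hand, multiplying the factor $\widehat\Z$ by a unit congruent to $3$ modulo $10$ defines an isomorphism $\widehat{\Gamma'}\to\widehat\Gamma$. In the same way, the automorphism $(a,b)\mapsto(3a+10b,a+3b)$ of $\Z^2$ defines an isomorphism $\Gamma'\times\Z\to\Gamma\times\Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{examples}(2)]
The module $\Q^n$ is the sum of the standard and the trivial representation of $S_n$, and both are absolutely irreducible. The element $(x,y)\in B(\Ad)=\Ad^\times\times\Ad^\times$ acts by the matrix $xI+\frac{y-x}{n}E$, where all entries of $E$ are $1$. The extension class is zero, so
\[K=\{(x,y)\in\widehat\Z^\times\times\widehat\Z^\times\mid x\equiv y\bmod n\},\qquad\cC/[K]\cong(\Z/n)^\times/\{\pm1\}.\]
By Lemma~\ref{twist} the genus has at most $\varphi(n)/2$ members. This settles $n=6$. For $n\neq6$ all automorphisms of $S_n$ are inner, so an isomorphism $\Gamma^u\to\Gamma^{u'}$ between two twists can be adjusted to induce the identity on $S_n$. On the lattices it is then given by some $b\in B(\Q)$ with $bu\widehat L=u'\widehat L$. Hence $u$ and $u'$ have the same image in $\cC/[K]$.
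\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $\Gamma$ be a Bieberbach group and let $V=W\oplus X$ be a $P$-invariant decomposition. We write $N$ for the kernel and $\Delta$ for the image of the affine action of $\Gamma$ on $X$. Then $\Delta$ is a crystallographic group on $X$. The group $N$ is a Bieberbach group on $W$, and its point group $P_N$ is normal in $P$.

\begin{lemma}\label{involution}
If $P_N=1$ and $s\in\Delta$ has order $2$, then $N$ has a direct summand $\Z$ with trivial action as a $\Z\langle s\rangle$-module.
\end{lemma}

\begin{proof}
The preimage of $\langle s\rangle$ is torsion free, so $H^2(\langle s\rangle,N)\neq0$. Every $\Z\langle s\rangle$-lattice is a sum of copies of the trivial, the sign and the regular lattice. Only the first of these has non-zero $H^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{known}(2) and Proposition~\ref{examples}, it remains to show that a Bieberbach group $\Gamma$ of dimension $5$ is profinitely rigid. By Theorem~\ref{known}(3), the module $V$ is reducible. We distinguish four cases according to the dimensions of its irreducible constituents.

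\medskip
\textbf{Case 1:} \emph{The dimensions are $(1,1,1,1,1)$.}

Here $P$ is an elementary abelian $2$-group. Fix a character $\chi$, let $\chi_1,\dots,\chi_k$ be the other characters of $V$, and put $d_j=\chi\chi_j$. The $d_j$ are distinct and non-trivial, and $k\leq4$.

Let $\gamma\in\Gamma$ have linear part $g\in\ker\chi$. The vector $\gamma^2\in L$ has component $2v_\chi(\gamma)$ in $V_\chi$, and component $0$ in $V_{\chi_j}$ whenever $d_j(g)=-1$. Call $g$ \emph{good} if there is $h\in P$ such that $d_j(h)=-1$ for all $j$ with $d_j(g)=1$. In that case
\[4v_\chi(\gamma)=(1+\chi(h)h)\gamma^2\in L.\]

By linear algebra over $\mathbb F_2$, the element $g$ is good unless an odd number of the $d_j$ with $d_j(g)=1$ have product $1$. This number can only be three. Among $d_1,\dots,d_k$ there is at most one triple with product $1$, since two such triples would share two members and so coincide. If there is one, say $d_1d_2d_3=1$, then the bad elements lie in $\ker\chi\cap\ker d_1\cap\ker d_2$. This is a proper subgroup of $\ker\chi$, as its index in $P$ is at least $4$.

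The elements with good linear part therefore generate the kernel of $\chi$ in $\Gamma$, and $4\Lambda_\chi\subseteq L$. By Lemmas~\ref{character} and~\ref{twist}, the group $\Gamma$ is rigid.

\medskip
\textbf{Case 2:} \emph{The dimensions are $(2,1,1,1)$.}

Let $W$ be the plane and $X$ the sum of the lines. Squares in $P$ act trivially on $X$, so $W$ is isolated. The point group of a $2$-dimensional Bieberbach group is trivial or generated by a reflection. Since $P_N$ is normal in $P$ and $W$ is irreducible, $P_N=1$. Thus $N=L\cap W$.

Let $\Lambda\subseteq X$ be the translation lattice of $\Delta$, and let $\Sigma$ be the subgroup of $\Delta$ generated by all squares. Then $[\Delta,\Delta]\subseteq\Sigma\subseteq\Lambda$. Fix a character $\chi$ and an element $\gamma\in\Delta$ with $\chi(\gamma)=1$, and put $v=v_\chi(\gamma)$. Our aim is to show that $4v\in L_2$. There are three possibilities.
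\begin{enumerate}
\item[(a)] We have $\gamma\in\Lambda$. There are at most two other characters, so some $h\in P$ satisfies $\chi'(h)\neq\chi(h)$ for all of them. Then $2v=\gamma+\chi(h)h\gamma\in\Sigma$.
\item[(b)] All other characters take the value $-1$ on $\gamma$. Then $2v=\gamma^2\in\Sigma$.
\item[(c)] There are three distinct characters $\chi,\chi',\chi''$, with $\chi'(\gamma)=1$ and $\chi''(\gamma)=-1$.
\end{enumerate}
In (c), put $v'=v_{\chi'}(\gamma)$ and choose $h\in\Delta$ with $\chi(h)\neq\chi'(h)$. Replacing $h$ by $h\gamma$ if necessary, we may assume $\chi''(h)=-1$. The linear part of $h$ is then a half-turn about a line $\ell\in\{V_\chi,V_{\chi'}\}$. Let $x\in\{v,v'\}$ and $y$ be the translations of $\ell$ induced by $\gamma$ and $h$. We have
\begin{equation}\label{squares}
h^2=2y,\qquad\gamma^4=4v+4v',\qquad\gamma^2\cdot h\gamma^2h^{-1}=4x.
\end{equation}
In particular, $4v\in\Sigma$ in all three situations.

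Suppose that $W$ is hexagonal. By Proposition~\ref{hex}(1), any $\delta\in\Delta$ is induced by an element of $G_2$. The square of that element acts on $W_2$ like an element of $T\leq G_2$. Hence the vector $\delta^2$ lies in $L_2$. So $\Sigma\subseteq L_2$ and $4v\in L_2$. Now $\Gamma$ is rigid by Lemma~\ref{plane} and Proposition~\ref{hex}(2).

Suppose that $W$ is square. The action of $\Gamma$ on $W$ descends to an affine action $\theta$ of $\Delta$ on $W/N$. A vector of $\Lambda$ lies in $L$ exactly when it lies in $\ker\theta$. As $W$ is isolated, the abelian group $\theta(\Lambda)$ contains a map with linear part $-1$, and we choose the origin so that this map is $w\mapsto-w$. The elements of $\theta(\Sigma)$ commute with it and have linear part $\pm1$. They are therefore of the form
\begin{equation}\label{shape}
w\mapsto\pm w+b,\qquad2b=0.
\end{equation}
It follows that $2\Sigma\subseteq L$. This settles (a) and (b). By \eqref{squares}, it also reduces (c) to showing that $4x\in L_2$.

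If $x\in\Z_2y$, this follows from $4y=h^4\in L$. Otherwise $ay+a'x=0$ for some odd integer $a$ and even integer $a'$. Then $s=h^a\gamma^{a'}$ is an involution of $\Delta$ with the same linear part on $X$ as $h$. For both $\delta=\gamma$ and $\delta=\gamma s$ we have
\[4x=\delta^2\cdot s\delta^2s^{-1}.\]
We claim that $\theta(s)$ commutes with $\theta(\delta^2)$ for one of these choices. By Lemma~\ref{involution}, the linear part of $\theta(s)$ is either the identity or $\mathrm{diag}(1,-1)$ in some basis of $N$. In the first case $\theta(s)$ is a translation of order at most $2$, and it commutes with all maps of the form \eqref{shape}. In the second case, choose $\delta$ so that the linear part of $\theta(\delta)$ is a reflection. Then $\theta(\delta^2)$ is a translation of order at most $2$. It commutes with $\theta(s)$ because $\mathrm{diag}(1,-1)\equiv1\pmod2$. This proves the claim.

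Hence $\theta(4x)=\theta(\delta^4)=1$, and $4x\in L$. We have shown that $4\Lambda_\chi\subseteq L_2$. Since $P$ is a $2$-group, \eqref{goodp} gives $4\Lambda_\chi\subseteq L$. By Lemmas~\ref{character} and~\ref{plane}, all components are unobstructed, and $\Gamma$ is rigid.

\medskip
\textbf{Case 3:} \emph{There is a constituent $W$ of dimension $3$.}

Let $X$ be its complement. The group $P|_W$ belongs to one of the five cubic crystal classes. In a suitable basis it consists of signed permutation matrices and contains the tetrahedral group $A_4=D_0\rtimes\Z/3$, where $D_0$ is the group of diagonal sign matrices of determinant $1$. A normal subgroup of $P|_W$ either contains $D_0$, or centralizes $A_4$ and so lies in $\{\pm1\}$.

We use the classification of flat $3$-manifolds \cite[Section 3.5]{Wolf}. Their point groups are cyclic or of order $4$. Only one of them has finite first homology, namely the Hantzsche--Wendt manifold. Its group has point group $D_0$, a lattice spanned by vectors on the three axes, and abelianization $(\Z/4)^2$. Since $-1\notin P_N$, it follows that $P_N=1$ or $P_N=D_0$.

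Assume that $P_N=1$. Then $\Delta$ maps onto $P|_W$. The translations of $\Delta$ map to an abelian normal subgroup, which is a $2$-group. So the point group of $\Delta$ contains a rotation group of order $3$. Its preimage is a normal subgroup of $\Delta$ of $2$-power index, and is generated by elements of order $3$. Thus some $\delta\in\Delta$ of order $3$ acts non-trivially on $W$. The module $N\otimes\Z_3$ is the sum of its three $D_0$-eigenlattices, which $\delta$ permutes cyclically. Hence $H^2(\langle\delta\rangle,N)=0$ and $\Gamma$ has torsion, a contradiction.

So $N$ is the Hantzsche--Wendt group, and we scale the axes so that its lattice is $\Z^3$. The central element $\sum_{g\in P_N}(1-g)$ acts as $4$ on $W$ and as $0$ on $X$. By Lemma~\ref{inK}(2), the component $W$ is unobstructed.

Next, $\Delta$ is torsion free. Indeed, the preimage of a subgroup of prime order would be a $3$-dimensional Bieberbach group with finite abelianization. Then $N$ would be a normal subgroup of prime index in a copy of itself. But such subgroups have index $2$ and contain the lattice, so their point groups have order $2$. Thus $\Delta$ is $\Z^2$ or the Klein bottle group, and $X$ is a sum of lines. Inspecting the standard generators, we find for each character $\chi$ an element $\gamma\in\Gamma$ with $\chi(\gamma)=1$ such that $v=v_\chi(\gamma)$ is primitive in $\Lambda_\chi$ and $\gamma^2$ acts on $X$ as the translation $2v$.

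Let $\alpha$ be the affine map of $W$ induced by $\gamma$. It normalizes $N$, and its linear part $g$ is a signed permutation matrix. We claim that $\alpha^4\in N$ or $\alpha^6\in N$. A translation $b$ that normalizes $N$ satisfies $(1-d)b\in\Z^3$ for all $d\in D_0$, so $2b\in\Z^3$. If the permutation underlying $g$ has order at most $2$, then $g^2\in D_0$. In this case $\alpha^2$ is such a translation modulo $N$, and $\alpha^4\in N$. Otherwise $g^3=\pm1$. Then $\alpha^3$ is such a translation or a point reflection, and $\alpha^6\in N$.

So for $m=4$ or $m=6$, some element of $\gamma^mN$ acts trivially on $W$, which means that $mv\in L$. By Lemmas~\ref{character} and~\ref{twist}, the group $\Gamma$ is rigid.

\medskip
\textbf{Case 4:} \emph{The dimensions are $(4,1)$ or $(2,2,1)$.}

Let $X=V_\chi$ be the line and $W$ its complement. Then $W$ has no invariant line, and $\Delta$ is infinite cyclic or infinite dihedral. In the cyclic case, let $\gamma\in\Gamma$ map to a generator. In the dihedral case, let $s,t\in\Gamma$ map to two generating reflections and put $\gamma=st$. In both cases $v=v_\chi(\gamma)$ generates $\Lambda_\chi$.

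\smallskip
\textbf{Case 4a:} \emph{We have $P_N=1$, and $\Delta$ is cyclic.}

Now $\Gamma=N\rtimes_A\Z$, where $N\cong\Z^4$ and $A$ has finite order and no eigenvalue $\pm1$. The characteristic polynomial of $A$ is one of
\begin{equation}\label{polys}
\Phi_5,\quad\Phi_8,\quad\Phi_{10},\quad\Phi_{12},\quad\Phi_a\Phi_b\ \text{ with }a,b\in\{3,4,6\},
\end{equation}
where $\Phi_m$ denotes the $m$th cyclotomic polynomial. By Theorem~\ref{known}(1), a group $H$ in the genus is crystallographic with first Betti number $1$. So $H=N'\rtimes_{A'}\Z$. An isomorphism $\widehat\Gamma\to\widehat H$ respects the maximal torsion free abelian quotients, and hence carries $\widehat N$ onto $\widehat{N'}$. It follows that $N'\cong\Z^4$, and that $A'$ is conjugate in $\GL_4(\widehat\Z)$ to a power $A^k$ with $k$ prime to the order of $A$. In particular, $A$ and $A'$ have the same characteristic polynomial.

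The rings $\Z[x]/(\Phi_m)$ occurring here are principal ideal domains, and $\Phi_4$ is comaximal with both $\Phi_3$ and $\Phi_6$ in $\Z[x]$. So the polynomial determines the conjugacy class of $A$ in $\GL_4(\Z)$, unless it is $\Phi_3\Phi_6$.

In that case $A^2$ makes $N$ a $\Z[\omega]$-module. The two eigenlattices $N^\pm$ of the involution $A^3$ are free of rank one. Either $N=N^+\oplus N^-$, or $N$ is obtained from this sum by adjoining the $\Z[\omega]$-multiples of a vector $\frac12(n^++n^-)$ with $n^\pm\in N^\pm\setminus2N^\pm$. As $\Z[\omega]^\times$ maps onto $(\Z[\omega]/2)^\times$, we may take $n^\pm$ to be generators. So there are two conjugacy classes, and they are distinguished by the index $[N:N^+\oplus N^-]$. This index can be read off from $\widehat N$, and it is the same for $A$ and $A^k$.

In all cases $A'$ is conjugate to $A$ in $\GL_4(\Z)$, and $H\cong\Gamma$.

\smallskip
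\textbf{Case 4b:} \emph{We have $P_N=1$, and $\Delta$ is dihedral.}

Let $\sigma$ and $\tau$ be the automorphisms of $N\cong\Z^4$ induced by $s$ and $t$, and let $A=\sigma\tau$. An eigenspace of $A$ for $\pm1$ would contain a $P$-invariant line, so the characteristic polynomial of $A$ again appears in \eqref{polys}. By Lemma~\ref{involution}, each of $\sigma$ and $\tau$ fixes a vector of $N$ that is not a norm for it. We show that this forces $A^2=-1$.

Suppose that a power $C$ of $A$ has order $3$ or $5$ and no non-zero fixed vector on a $P$-invariant summand of $N$. Put $y=-C$ or $y=-C-C^2$, respectively. Then $y+\sigma y\sigma=1$ on this summand, so each of its $\sigma$-fixed vectors $n$ is the norm $(1+\sigma)yn$. The same holds for $\tau$.

This leaves the polynomials $\Phi_4^2$, $\Phi_8$, $\Phi_3\Phi_4$ and $\Phi_6\Phi_4$. For the last three, the fixed vectors that are not norms must come from a summand $\Z[\zeta]$ on which $A$ acts as a root of unity $\zeta$ of order $m\in\{4,8\}$. Both $\sigma$ and $\tau$ are conjugate-linear on $\Z[\zeta]$. Since they are involutions, they have the form $z\mapsto\eta\bar z$ with $\eta\bar\eta=1$, and $\eta$ is a power of $\zeta$ by Kronecker's theorem. As $\sigma\tau=\zeta$, one of the two exponents is odd. The corresponding involution permutes the basis $1,\zeta,\dots,\zeta^{m/2-1}$ freely up to signs. All its fixed vectors are therefore norms, a contradiction.

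Thus $A^2=-1$, and we regard $N$ as a $\Z[i]$-module with $i=A$. The module $W$ is the sum of two copies of the absolutely irreducible plane of the dihedral group of order $8$. Since $\gamma^4=4v$, the line $X$ is unobstructed.

Take the fixed point of $\gamma$ as the origin of $W$, and let $b$ be the $W$-component of the translation part of $s$. Then $s\gamma s^{-1}\gamma\in N$ is the translation $(1+i)b$. The group $\Gamma$ is generated by $N$, $\gamma$ and $s$, so the $W$-components of all translation parts lie in $(1+i)^{-1}N$.

Lemma~\ref{involution} provides a $\sigma$-fixed vector $n\in N$ and a $\sigma$-invariant homomorphism $f\colon N\to\Z$ with $f(n)=1$. Define
\[E(w)=\bigl(f(w)-if(iw)\bigr)n.\]
This endomorphism of $N$ commutes with $i$ and with $\sigma$. Moreover $f(in)=0$, because $\sigma(in)=-in$. So $E$ is a $P$-equivariant projection onto a plane. For $x\in\widehat\Z^\times$, let $u$ act as $1+(x-1)E$ on $W$ and trivially on $X$. Its determinant in the factor $\GL_2$ of $B$ is $x$. As $x-1\in2\widehat\Z$, Lemma~\ref{inK}(1) gives $u\in K$. So $W$ is unobstructed, and $\Gamma$ is rigid.

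\smallskip
\textbf{Case 4c:} \emph{We have $P_N\neq1$.}

Since $N$ is torsion free, every element of $P_N$ has the eigenvalue $1$ on $W$. Writing $b_j=\dim(\bigwedge^jW)^{P_N}$, we get
\[0=\frac1{|P_N|}\sum_{h\in P_N}\det(1-h|_W)=1-b_1+b_2-b_3+b_4.\]
Thus $b_1+b_3>0$. Now $\bigwedge^3W\cong W\otimes\det_W$, so $P_N$ acts on some line in $W$ trivially or through $\det_W$. Both of these homomorphisms extend to $P$, and so the corresponding $P_N$-isotypic subspace $U'$ of $W$ is $P$-invariant. It is not all of $W$, since $-1\notin P_N$. Hence $W=U\oplus U'$ is a sum of two planes, and $P_N$ acts on $U'$ trivially or through the scalar $\det_U$.

In particular, $P_N$ acts faithfully on $U$. Let $R\leq P_N$ consist of the elements acting on $U$ as rotations. Then $R$ is normal in $P$ and acts trivially on $U'\oplus X$. It is non-trivial, since a single reflection cannot generate a normal subgroup of $P|_U$.

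The preimage of $R$ in $N$ acts on $U'$ through a $P$-invariant lattice $\Lambda'$ of translations. The kernel of this action is torsion free, so it contains no non-trivial rotation of $U$. Taking linear parts therefore gives a $P$-equivariant surjection $\Lambda'\to R$, where $P$ acts on $R$ through the sign $\det_U$. If $U'$ is square, then $R$ is a quotient of $\Z[i]/(1\pm i)$, and $|R|=2$. If $U'$ is hexagonal, then some square in $P$ acts on $U'$ as $\omega$. So $R$ is a quotient of $\Z[\omega]/(1-\omega)$, and $|R|=3$.

Let $g$ be the linear part of $\gamma$. We claim that $g$ acts on $U'$ as a rotation other than $\pm1$. For cyclic $\Delta$ this holds because $U'$ is irreducible and $P_N$ acts on it by scalars. For dihedral $\Delta$, the linear parts of $s^2,t^2\in N$ lie in $R$. So those of $s$ and $t$ act on $U'$ with order at most $2$. By irreducibility they act as reflections whose product is not $\pm1$. This proves the claim.

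We shall use the following observation. If an element of $g^2R$ acts on both planes as a non-trivial rotation of order dividing $k$, then $2kv\in L$. Indeed, $2kv$ is the $k$th power of any lift of that element to $\gamma^2N$. Three possibilities remain.

Suppose that $U'$ is hexagonal. Then $|R|=3$, so $U$ is hexagonal and isolated. The element $g^2$ has order $3$ on $U'$ and acts on $U$ like an element of $R$. So one element of $g^2R$ isolates $U'$, and the other two show that $6v\in L$. By Lemmas~\ref{character}, \ref{plane} and~\ref{twist}, the group $\Gamma$ is rigid.

Suppose that both planes are square. Then $|R|=2$ and $U$ is isolated. The two elements of $g^2R$ act on $U\oplus U'$ as $(1,-1)$ and $(-1,-1)$. So $U'$ is isolated and $4v\in L$, and the same lemmas apply.

Finally, suppose that $U'$ is square and $U$ is hexagonal. The Sylow $3$-subgroup $T$ of $P$ is normal of order $3$, and its generators isolate $U$. The element $g^6$ isolates $U'$. By Lemma~\ref{plane}, both planes are unobstructed. Write $R=\{1,\rho\}$. Then $g^2\rho$ acts on $U'$ as $-1$ and on $U$ as a rotation of order $2$ or $6$. Hence $12v\in L$, and so $4\Lambda_\chi\subseteq L_2$. Proposition~\ref{hex}(2), applied to the plane $U$, shows that $\Gamma$ is rigid.
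\end{proof}

\end{document}
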